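\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\thb}{\underline{\theta}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unique continuation for massive waves from a single light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Klein--Gordon field of polynomial growth is determined by its values on one outgoing null hypersurface, in every dimension and on time-dependent Lorentzian backgrounds.
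The mass may depend on time and need not converge.
The radial electric field and the torsion of the null foliation must decay like $t^{-1/2}$, and this exponent is optimal.
Uniqueness for large solutions of nonlinear equations follows.
We also address two questions of Hedenmalm.
We find the sharp growth threshold for the free equation in all dimensions, and we prove a Liouville theorem for the sinh-Gordon equation that needs no growth condition at all.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns \emph{unique continuation} for \emph{massive wave equations} across a \emph{single characteristic hypersurface}.
Our main tool is a new monotonicity estimate that holds in the exterior of a null cone.

Let $g$ be a Lorentzian metric of signature $(-,+,\dots,+)$, and let $A$ be a real one-form, with $F := dA$.
We consider
\begin{equation} \label{eq.KG}
\Box_A \phi = (M + V) \phi , \qquad \Box_A := g^{\alpha\beta} (\nabla_\alpha + i A_\alpha)(\nabla_\beta + i A_\beta) ,
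\end{equation}
where the squared mass $M$ is a positive function and $V$ is a complex potential.
We write $\Box$ when $A = 0$.
The model case is Minkowski spacetime $\R^{1+n}$, $n \geq 1$, with $r := |x|$ and the future light cone $\mc{C} := \{ r = t \}$.

The question is this: \emph{if $\phi$ vanishes on $\mc{C}$, must it vanish everywhere?}

Causality gives $\phi = 0$ inside $\mc{C}$, but says nothing about the exterior.
No local argument can succeed there, since characteristic surfaces carry null solutions \cite{Hor}.
Without mass, the answer is negative even for finite energy, as outgoing spherical waves in $\R^{1+3}$ show.
A positive answer must therefore use both the mass and the behaviour of $\phi$ far along the cone.

\subsection{Literature}

For finite energy solutions of the free Klein--Gordon equation, the answer is positive.
This classical theorem is associated with Segal \cite{Segal}, Morawetz \cite{Mor}, and Goodman \cite{Good1, Good2}.
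Goodman's work also covers classes of potentials, including certain time-dependent perturbations.
Ullrich \cite{Ull} proved uniqueness for tempered free solutions from a null hyperplane.

The closest recent work is that of Hedenmalm \cite{Hed}, who viewed this property as a Liouville phenomenon.
He found sharp growth thresholds for the free equation in $1+1$ dimensions.
As further problems, he raised the case of higher dimensions and the nonlinear case of the sinh-Gordon equation.

Carleman estimates in null cone exteriors do allow general time-dependent coefficients, but they use information from both the future and the past.
This information is posed on a bifurcate null hypersurface in \cite{IK, WY}, and on parts of both null infinities in \cite{ASS, AS}.
To our knowledge, no one-sided result was available for general time-dependent geometries, or for masses that do not settle down.

\subsection{Main results}

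We begin with the Minkowski version of the main theorem.

\begin{theorem} \label{thm.main}
Let $M \geq m^2 > 0$, $V$, and $A$ be smooth on $\R^{1+n}$.
Assume that for $t \geq 1$ and all multi-indices $\alpha$,
\begin{equation} \label{eq.decay}
|\partial^\alpha M| \leq C_\alpha , \qquad |\partial^\alpha V| + |\partial^\alpha F| \leq C_\alpha t^{-1/2} .
\end{equation}
Let $\phi$ be a smooth solution of \eqref{eq.KG} such that, for each $s_0 > 0$, the quantity
\begin{equation} \label{eq.tempered}
\int_1^T \int_{t \leq r \leq t + s_0} |\phi|^2 \, dx \, dt
\end{equation}
is bounded by a polynomial in $T$.
If $\phi|_{\mc{C}} = 0$, then $\phi \equiv 0$.

For every $\varepsilon > 0$, this becomes false if $t^{-1/2}$ is replaced by $t^{-1/2+\varepsilon}$ in \eqref{eq.decay}.
\end{theorem}

The precise version, Theorem \ref{thm.curved}, holds on curved spacetimes and gives a lower bound on the growth of $\phi$.
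Since $M$ need not converge, we can treat nonlinear equations without any smallness, decay, or scattering.

\begin{theorem} \label{thm.nonlinear}
Let $f \in C^\infty(\R)$, and let $\phi_1, \phi_2$ be smooth real solutions of $\Box \phi = f(\phi)$ on $\R^{1+n}$.
Assume their derivatives of order $0, \dots, n+1$ are bounded for $t \geq 1$, and that one of the following holds:
\begin{enumerate}
\item $f' > 0$ everywhere.
\item $\phi_2$ is a constant $c$, with $f'(c) > 0$.
\end{enumerate}
If $\phi_1 = \phi_2$ on $\mc{C}$, then $\phi_1 \equiv \phi_2$.
\end{theorem}

The next two results address the problems raised in \cite{Hed}.

\begin{theorem} \label{thm.threshold}
Let $\phi$ be a smooth solution of $\Box \phi = m^2 \phi$ on $\R^{1+n}$, with $m > 0$ and $\phi|_{\mc{C}} = 0$.
If, for some $N \geq 0$ and $0 \leq \mu < m$,
\begin{equation} \label{eq.growth}
|\phi| \leq C r^N e^{\mu \sqrt{r^2 - t^2}} \qquad \text{on } \{ r \geq t \geq 1 \} ,
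\end{equation}
then $\phi \equiv 0$.
This fails for $\mu = m$.
\end{theorem}

\begin{theorem} \label{thm.sinh}
Let $f \in C(\R)$ and $U(y) := \int_0^y f$.
Suppose there are $\kappa_0 > 0$ and $\kappa > 2$ with
\[
y f(y) \geq \kappa_0 U(y) > 0 \quad (y \neq 0) , \qquad y f(y) \geq \kappa U(y) \quad (|y| \text{ large}) .
\]
If a real $\phi \in C^2([0, s_0] \times [0, \infty))$ satisfies $\partial_s \partial_v \phi = f(\phi)$ and $\phi(0, \cdot) = 0$, then $\phi \equiv 0$.
\end{theorem}

Here $(s, v)$ are null coordinates on $\R^{1+1}$.
Theorem \ref{thm.sinh} applies to $f(y) = \sinh y$, and to $f(y) = m^2 y + |y|^{p-1} y$ for all $p > 1$.

\begin{remark}
Three limitations should be noted.
For variable coefficients, we prove growth faster than every polynomial, but not an exponential rate.
Theorem \ref{thm.nonlinear} does not cover solutions known only to have finite energy.
Finally, Theorem \ref{thm.sinh} is specific to one space dimension, and it compares $\phi$ only with zero.
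\end{remark}

\subsection{Key features}

Theorem \ref{thm.curved} assumes no symmetry, analyticity, or smallness.
It also does not require asymptotic flatness: the lapse, the incoming shear, and the mass only need to be bounded, together with some of their derivatives.
Moreover, nothing is assumed about $\phi$ at the outer edge of the region considered.

The exponent $1/2$ has the following heuristic explanation.
Set $s := r - t$ and $v := r + t$.
A massive particle with large momentum $\xi$ in the $s$-direction drifts toward $\mc{C}$ at the rate $|ds/dv| \simeq \xi^{-2}$.
A radial electric field of size $v^{-1/2}$ allows only $\xi \lesssim v^{1/2}$.
Hence $\int \xi^{-2} dv = \infty$, and the particle must cross the cone.
A stronger field can keep it outside forever.

\subsection{Ideas of the proof}

In null coordinates, \eqref{eq.KG} is essentially $\partial_s \partial_v \psi = H \psi$.
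Here, $H$ is a self-adjoint elliptic operator on the spheres, and the mass makes $H$ uniformly positive.

The usual multiplier $\partial_v \psi$ produces $\partial_v H$, which has the wrong sign on an expanding cone and is uncontrolled for a general mass.
We use instead the \emph{nonlocal multiplier} $e^{-\tau s} H^{-1} \partial_v \psi$.
Then only $\partial_s H$ appears, and this is absorbed by taking $\tau$ large.
As a result, a weighted $L^2$-norm $N_0(v)$ of $\psi$ is almost increasing.

We then repeat this argument for the successive $s$-primitives of $\psi$.
Their norms $N_j$ satisfy $N_j' \geq N_{j+1}$, up to a small error, so $N_0$ outgrows every polynomial.

For Theorem \ref{thm.sinh}, we use a weight that vanishes on the outer null boundary.
Weights degenerating on null cones were used for blow-up problems in \cite{AM} and for unique continuation in \cite{AS}.
An exact identity then reduces the problem to the concavity method of Levine \cite{Lev}.

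\subsection{Outline}

Section \ref{sec.geo} sets up the geometry and reduces \eqref{eq.KG} to an operator equation.
Section \ref{sec.mono} proves the monotonicity estimate.
Section \ref{sec.conc} derives the uniqueness theorems and constructs the counterexample.

\section{The double null foliation} \label{sec.geo}

\subsection{The setting}

Let $\mc{S}$ be a closed $(n-1)$-dimensional manifold, which is a finite set if $n = 1$.
Fix $s_0 > 0$ and $v_0 \geq 1$.
We work on
\[
\mc{D} := [0, s_0]_s \times [v_0, \infty)_v \times \mc{S} ,
\]
with a smooth metric in double null form,
\[
g = \Omega^2 \, ds \, dv + \gamma_{ab} (d\omega^a - b^a dv)(d\omega^b - b^b dv) .
\]
The null generators and their commutator, the \emph{torsion}, are
\[
\Lb := \partial_s , \qquad L := \partial_v + b^a \partial_a , \qquad Z := [\Lb, L] = \partial_s b^a \, \partial_a .
\]
Fix a smooth positive density $d\sigma$ on $\mc{S}$, and write $d\mathrm{vol}_\gamma = \varrho^2 d\sigma$.
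The null expansions are
\[
\thb := 2 \Lb \log \varrho , \qquad \theta := 2 L \log \varrho + \dv_\sigma b ,
\]
and we set $W := L \thb + \Lb \theta + \theta \thb$.

Let $d_{\mc{S}}$ be the differential along $\mc{S}$, and let $F_{\Lb}$ be the restriction of $F(\Lb, \cdot)$ to $\mc{S}$.
For a tensor $T$ tangent to $\mc{S}$, write $|T|_k := \sum_{j \leq k} |\partial_s^j T|_\gamma$.

\begin{assumption} \label{ass}
Fix an integer $k \geq 0$.
The coefficients $M$, $V$, $A$ are smooth, and there are $C_0, m > 0$ such that the following hold on $\mc{D}$:
\begin{gather}
\Omega \geq C_0^{-1} , \qquad M \geq m^2 , \notag \\
|\Omega|_{k+1} + |\gamma|_{k+1} + |M|_{k+1} + |d_{\mc{S}} \thb|_k + |F_{\Lb}|_k \leq C_0 , \label{eq.bounded} \\
|Z|_k + |\dv_\gamma Z|_k + |F(\Lb, L)|_k + |W|_k + |V|_k \leq C_0 v^{-1/2} . \label{eq.small}
\end{gather}
\end{assumption}

From now on, $C$ and $c$ are positive constants depending only on $n$, $k$, $s_0$, $m$, $C_0$, unless the context indicates otherwise.

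\begin{remark} \label{rmk.mink}
In Minkowski spacetime, take $s = r - t$ and $v = r + t$.
Then $\Omega = 1$, $b = 0$, $\gamma$ is the round metric of radius $r$, and
\[
\theta = \thb = \frac{n-1}{2r} , \qquad W = \frac{(n-1)(n-3)}{4 r^2} .
\]
Thus the conditions on $g$ hold for all $k$.
The same is true for the outgoing cones of Schwarzschild spacetime, with $r$ replaced by the tortoise coordinate in $s$ and $v$.
\end{remark}

\subsection{The reduced equation}

After multiplying $\phi$ by a function of modulus one, we may assume $A(\Lb) = 0$.
Let $\langle \cdot, \cdot \rangle$ and $\| \cdot \|$ refer to $L^2(\mc{S}, d\sigma)$, and set
\[
\mathsf{d} := d_{\mc{S}} + \zeta , \qquad \zeta := i A|_{\mc{S}} - d_{\mc{S}} \log \varrho .
\]
For each $(s, v)$, let $H$ be the self-adjoint elliptic operator on $\mc{S}$ given by
\begin{equation} \label{eq.H}
\langle H w, w \rangle = \frac{1}{4} \int_{\mc{S}} \Omega^2 \left( |\mathsf{d} w|_\gamma^2 + M |w|^2 \right) d\sigma .
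\end{equation}
Denoting $s$-derivatives of operators by primes or by $(\cdot)^{(j)}$, we also define
\[
B := b^a \partial_a + \tfrac{1}{2} \dv_\sigma b + i A(L) , \qquad R := \tfrac{1}{2} B' + \tfrac{1}{4} (W + \Omega^2 V) .
\]
Note that $B$ is skew-symmetric on $L^2(\mc{S}, d\sigma)$.

\begin{proposition} \label{prop.reduce}
If $\phi$ solves \eqref{eq.KG}, then $\psi := \varrho \phi$ solves
\begin{equation} \label{eq.reduced}
\partial_s (\partial_v + B) \psi = H \psi + R \psi .
\end{equation}
\end{proposition}

\begin{proof}
We have $g^{-1} = 2 \Omega^{-2} (L \otimes \Lb + \Lb \otimes L) + \gamma^{-1}$, and the volume density is $\frac{1}{2} \Omega^2 \, ds \, dv \, d\mathrm{vol}_\gamma$.
Let $L_A := L + i A(L)$, and let $D_a$ be the gauge covariant derivative on $(\mc{S}, \gamma)$.
The divergence form of $\Box_A$ gives
\[
\Omega^2 \Box_A = 2 (L_A + \theta) \Lb + 2 (\Lb + \thb) L_A + D^a \Omega^2 D_a .
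\]
With $\mc{L} := L_A + \frac{1}{2} \theta$ and $\underline{\mc{L}} := \Lb + \frac{1}{2} \thb$, this reads
\begin{equation} \label{eq.box}
\Omega^2 \Box_A = 2 ( \mc{L} \underline{\mc{L}} + \underline{\mc{L}} \mc{L} ) - W + D^a \Omega^2 D_a .
\end{equation}
Now conjugate by $\varrho$:
\[
\varrho \underline{\mc{L}} \varrho^{-1} = \partial_s , \qquad \varrho \mc{L} \varrho^{-1} = \partial_v + B , \qquad \varrho ( \Omega^2 M - D^a \Omega^2 D_a ) \varrho^{-1} = 4 H .
\]
Since $(\partial_v + B) \partial_s = \partial_s (\partial_v + B) - B'$, we obtain \eqref{eq.reduced}.
\end{proof}

\subsection{Estimates for $H$, $B$, and $R$}

The operator $H$ is positive and elliptic, so it is invertible on $C^\infty(\mc{S})$, and $H^{-1}$ depends smoothly on $(s, v)$.
We use the mutually dual norms
\[
\| w \|_+^2 := \langle H w, w \rangle , \qquad \| w \|_-^2 := \langle H^{-1} w, w \rangle .
\]
The lower bounds on $M$ and $\Omega$ give
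\begin{equation} \label{eq.gap}
\| w \| \leq C \| w \|_+ , \qquad \| w \|_- \leq C \| w \| .
\end{equation}

\begin{proposition} \label{prop.bounds}
Under Assumption \ref{ass}, the following hold for $0 \leq j \leq k$:
\begin{align}
\| H^{(j+1)} w \|_- &\leq C \| w \|_+ , \label{eq.Hj} \\
\| B^{(j+1)} w \|_- + \| R^{(j)} w \|_- &\leq C v^{-1/2} \| w \| . \label{eq.Bj}
\end{align}
Moreover, for fixed $v$, the norms $\| \cdot \|_\pm$ at different values of $s$ are equivalent, with constants independent of $v$.
\end{proposition}

\begin{proof}
Since $A(\Lb) = 0$, we have $\partial_s \zeta = i F_{\Lb} - \frac{1}{2} d_{\mc{S}} \thb$.
Differentiate the sesquilinear form of \eqref{eq.H} in $s$.
Each derivative falls on $\Omega$, $\gamma^{-1}$, $M$, or $\zeta$, so \eqref{eq.bounded} and \eqref{eq.gap} give
\[
| \langle H^{(j+1)} w, \tilde{w} \rangle | \leq C \| w \|_+ \| \tilde{w} \|_+ .
\]
This is \eqref{eq.Hj}.
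The case $j = 0$ and the Gronwall inequality yield the equivalence of the norms $\| \cdot \|_+$, and hence of their duals.

Next, we use the identities
\[
\partial_s [ A(L) ] = F(\Lb, L) + A(Z) , \qquad \dv_\gamma Z = \dv_\sigma Z + 2 Z \log \varrho
\]
to obtain
\[
B' = Z^a \mathsf{d}_a + \tfrac{1}{2} \dv_\gamma Z + i F(\Lb, L) .
\]
By \eqref{eq.bounded}, \eqref{eq.small}, and \eqref{eq.gap}, it follows that $\| B^{(j+1)} w \| \leq C v^{-1/2} \| w \|_+$.
As $B^{(j+1)}$ is skew-symmetric, duality gives its bound in \eqref{eq.Bj}.
The remaining part of $R^{(j)}$ is multiplication by a function of size $O(v^{-1/2})$, to which \eqref{eq.gap} applies.
\end{proof}

\section{The monotonicity estimate} \label{sec.mono}

Let $J w(s) := \int_0^s w$.
For $\tau \geq 1$ and fixed $v$, define
\[
\tn{w}^2 := \int_0^{s_0} e^{-\tau s} \| w \|^2 ds , \qquad \tn{w}_\pm^2 := \int_0^{s_0} e^{-\tau s} \| w \|_\pm^2 ds .
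\]
Given a solution $\psi$ of \eqref{eq.reduced}, we set
\[
\psi_j := J^j \psi , \qquad X_j := (\partial_v + B) \psi_j , \qquad N_j(v) := \tn{\psi_j}^2 .
\]
The goal of this section is the following estimate.

\begin{theorem} \label{thm.mono}
Suppose Assumption \ref{ass} holds, and let $\psi$ be a smooth solution of \eqref{eq.reduced} on $\mc{D}$ with $\psi|_{s=0} = 0$.
Then, for all $\tau \geq C$ and $0 \leq j \leq k$,
\begin{equation} \label{eq.mono}
\frac{d N_j}{dv} + \frac{C}{\tau v} N_j \geq c \tau N_{j+1} .
\end{equation}
\end{theorem}

\subsection{Preliminary estimates}

Young's inequality and the equivalence of norms in Proposition \ref{prop.bounds} give
\begin{equation} \label{eq.J}
\tn{J w}_- \leq C \tau^{-1} \tn{w}_- .
\end{equation}
Also, for any smooth family of operators $T(s)$, an integration by parts yields
\begin{equation} \label{eq.parts}
J (T w) = T J w - J (T' J w) .
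\end{equation}
By induction, this implies
\begin{equation} \label{eq.leibniz}
J^j (T \psi) = \sum_{l=0}^j c_{jl} \, J^l ( T^{(l)} \psi_j ) , \qquad c_{jl} := (-1)^l \binom{j}{l} .
\end{equation}

\begin{lemma} \label{lem.commute}
Under the hypotheses of Theorem \ref{thm.mono}, we have $X_j|_{s=0} = 0$ and
\begin{equation} \label{eq.commuted}
\partial_s X_j = H \psi_j + P_j + Q_j ,
\end{equation}
where
\begin{equation} \label{eq.PQ}
\tn{P_j}_- \leq C \tn{\psi_{j+1}}_+ , \qquad \tn{Q_j}_- \leq C v^{-1/2} N_j^{1/2} .
\end{equation}
\end{lemma}

\begin{proof}
Each $\psi_j$ vanishes at $s = 0$, and $\partial_v + B$ is tangent to this hypersurface.
Hence $X_j|_{s=0} = 0$, and in particular $J^j \partial_s X_0 = \partial_s J^j X_0$.

Apply $J^j$ to \eqref{eq.reduced}, and expand $J^j (B \psi)$ and $J^j (H \psi)$ using \eqref{eq.leibniz}.
This gives \eqref{eq.commuted}, with
\[
P_j := \sum_{l=1}^j c_{jl} \, J^l ( H^{(l)} \psi_j ) , \qquad Q_j := J^j (R \psi) - \sum_{l=1}^j c_{jl} \, J^{l-1} ( B^{(l)} \psi_j ) .
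\]
The bound for $Q_j$ follows from \eqref{eq.Bj}, \eqref{eq.J}, and \eqref{eq.leibniz}.
For $P_j$, we use \eqref{eq.parts} to write
\[
J ( H^{(l)} \psi_j ) = H^{(l)} \psi_{j+1} - J ( H^{(l+1)} \psi_{j+1} ) ,
\]
and we then apply \eqref{eq.Hj} and \eqref{eq.J}.
\end{proof}

\begin{lemma}
Under the hypotheses of Theorem \ref{thm.mono}, we have
\begin{equation} \label{eq.elliptic}
\tn{\psi_{j+1}}_+ \leq 2 \tn{X_j}_- + C \tau^{-1} v^{-1/2} N_j^{1/2} .
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq.commuted} from $s = 0$ and using \eqref{eq.parts}, we find
\[
H \psi_{j+1} = X_j + J ( H' \psi_{j+1} - P_j - Q_j ) .
\]
Since $\| H w \|_- = \| w \|_+$, the estimates \eqref{eq.Hj}, \eqref{eq.J}, and \eqref{eq.PQ} give
\[
\tn{\psi_{j+1}}_+ \leq \tn{X_j}_- + C \tau^{-1} \left( \tn{\psi_{j+1}}_+ + v^{-1/2} N_j^{1/2} \right) .
\]
For large $\tau$, the term $\tn{\psi_{j+1}}_+$ on the right is absorbed.
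\end{proof}

\subsection{Derivation of the estimate}

We now prove Theorem \ref{thm.mono} by pairing \eqref{eq.commuted} with $2 H^{-1} X_j$.
As $H$ is self-adjoint and $B$ is skew-symmetric,
\begin{align*}
2 \re \langle H \psi_j, H^{-1} X_j \rangle &= \partial_v \| \psi_j \|^2 , \\
2 \re \langle \partial_s X_j, H^{-1} X_j \rangle &= \partial_s \| X_j \|_-^2 + \langle H' H^{-1} X_j, H^{-1} X_j \rangle .
\end{align*}
By \eqref{eq.Hj}, the last term is bounded by $C \| X_j \|_-^2$ in absolute value.

Multiply by $e^{-\tau s}$ and integrate over $[0, s_0]$.
The boundary term at $s = 0$ vanishes, while the one at $s = s_0$ is non-negative and can be dropped.
Therefore,
\[
\frac{d N_j}{dv} \geq (\tau - C) \tn{X_j}_-^2 - 2 \tn{X_j}_- \left( \tn{P_j}_- + \tn{Q_j}_- \right) .
\]
Inserting \eqref{eq.PQ} and \eqref{eq.elliptic}, we obtain, for large $\tau$,
\[
\frac{d N_j}{dv} \geq (\tau - C) \tn{X_j}_-^2 - C v^{-1/2} \tn{X_j}_- N_j^{1/2} \geq \frac{\tau}{2} \tn{X_j}_-^2 - \frac{C}{\tau v} N_j .
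\]
Finally, \eqref{eq.gap} and \eqref{eq.elliptic} imply
\[
N_{j+1} \leq C \tn{X_j}_-^2 + C \tau^{-2} v^{-1} N_j .
\]
The last two inequalities give \eqref{eq.mono}. \qed

\section{Conclusion} \label{sec.conc}

\subsection{Uniqueness on curved backgrounds}

The following is the precise form of our main result.

\begin{theorem} \label{thm.curved}
Suppose Assumption \ref{ass} holds, and let $\phi$ be a smooth solution of \eqref{eq.KG} on $\mc{D}$ with $\phi|_{s=0} = 0$.
Then, either $\phi \equiv 0$ on $\mc{D}$, or for every $\delta > 0$,
\begin{equation} \label{eq.lower}
\liminf_{v \to \infty} \, v^{\delta - k} \int_0^{s_0} \int_{\mc{S}} |\phi|^2 \, d\mathrm{vol}_\gamma \, ds > 0 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose $\phi$ does not vanish identically on some level set $\{ v = v_1 \}$.
Since $J$ is injective, $N_k(v_1) > 0$.
Fix $\tau$ so large that $C \tau^{-1} \leq \delta$ and $c \tau \geq 1$ in \eqref{eq.mono}.
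Then,
\[
\frac{d}{dv} ( v^\delta N_j ) \geq v^\delta N_{j+1} \geq 0 , \qquad 0 \leq j \leq k .
\]
Thus $v^\delta N_k$ is non-decreasing, and $k$ successive integrations give
\[
v^\delta N_0(v) \geq v_1^\delta N_k(v_1) \frac{(v - v_1)^k}{k!} , \qquad v \geq v_1 .
\]
The integral in \eqref{eq.lower} is at least $N_0(v)$, which completes the proof.
\end{proof}

\subsection{Linear and nonlinear waves on Minkowski spacetime}

\begin{proof}[Proof of Theorem \ref{thm.main}, uniqueness]
The energy inequality on truncated cones gives $\phi = 0$ on $\{ r \leq t \}$.
Next, take $v_0 = 2$ and any $s_0 > 0$.
The set $\mc{D} \cap \{ t \leq 1 \}$ is compact, so Remark \ref{rmk.mink} and \eqref{eq.decay} show that Assumption \ref{ass} holds for every $k$.

For large $k$, the bound \eqref{eq.lower} is incompatible with the polynomial growth of \eqref{eq.tempered}.
Hence $\phi = 0$ on $\mc{D}$.
As $s_0$ is arbitrary, $\phi = 0$ for $t \geq 1$.
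Uniqueness for the Cauchy problem then gives $\phi \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nonlinear}]
The difference $\phi := \phi_1 - \phi_2$ satisfies
\[
\Box \phi = M \phi , \qquad M := \int_0^1 f'(\phi_2 + \lambda \phi) \, d\lambda .
\]
As in the previous proof, it suffices to show $\phi = 0$ on $\mc{D}$, with $v_0 = 2$ and $s_0$ arbitrary.
On $\mc{D}$, the quantity $|M|_{n+1}$ is bounded, and the integral in \eqref{eq.lower} is $O(v^{n-1})$.

In case (1), $M$ has a positive lower bound on $\mc{D}$.
Theorem \ref{thm.curved}, with $k = n$ and $\delta = \frac{1}{2}$, then yields $\phi = 0$.

In case (2), we use that $\partial_s \phi$ is bounded on $\mc{D}$.
Hence there is $\varepsilon > 0$ with the following property: if $\phi = 0$ on $\mc{D} \cap \{ s = s_1 \}$, then $M \geq \frac{1}{2} f'(c)$ on $\mc{D} \cap \{ s_1 \leq s \leq s_1 + \varepsilon \}$.
Theorem \ref{thm.curved} shows that $\phi$ vanishes on this thinner region.
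Starting from $s_1 = 0$, finitely many steps exhaust $\mc{D}$.
\end{proof}

\subsection{Growth thresholds}

\begin{proof}[Proof of Theorem \ref{thm.threshold}]
Again, $\phi = 0$ on $\{ r \leq t \}$.

\emph{Step 1: Reduction to one dimension.}
Let $n \geq 2$, and let $Y$ be a spherical harmonic of degree $l$.
For $t > 0$, set
\[
u(t, r) := r^{-l} \int_{\mathbb{S}^{n-1}} \phi(t, r \omega) Y(\omega) \, d\omega .
\]
This solves the radial Klein--Gordon equation in dimension $d := n + 2l$.
In the variable $z := r^2$, the radial Laplacian is $\Delta_d = 4 z \partial_z^2 + 2 d \, \partial_z$.

Let $J^\nu$ be the Riemann--Liouville integral in $z$ from $0$, of order $\nu := \frac{d-1}{2}$.
Since $u$ vanishes near $z = 0$, the operator $J^\nu$ commutes with $\partial_z$ on $u$.
Also, $J^\nu (z w) = z J^\nu w - \nu J^{\nu+1} w$.
These give the classical transmutation identity
\[
J^\nu \Delta_d u = (4 z \partial_z^2 + 2 \partial_z) J^\nu u = \partial_r^2 J^\nu u .
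\]
Thus $\psi := J^\nu u$ solves $4 \partial_s \partial_v \psi = m^2 \psi$ for $t, r > 0$.
It vanishes for $s \leq 0$, and it satisfies \eqref{eq.growth} with a larger $N$.
As $J^\nu$ is injective, it suffices to show $\psi = 0$.
If $n = 1$, we take $\psi := \phi(t, \pm r)$ instead.

\emph{Step 2: The one-dimensional problem.}
This is a Liouville theorem of the type studied in \cite{Hed}, and we include a proof.
Fix $S > 0$ and $\mu < \mu' < m$, and let $h := \psi(\cdot, S + 2)$ on $[0, S]$.
From $\partial_v \psi = \frac{m^2}{4} J \psi$, we obtain, for real $w$,
\begin{align*}
\Psi(w) := \psi(S, S + 2 + w^2) &= \sum_{j \geq 0} \frac{(m w / 2)^{2j}}{(j!)^2} \, c_j \\
&= \int_0^S h'(y) \, I_0 \big( m w \sqrt{S - y} \big) \, dy ,
\end{align*}
where $c_j := \int_0^S h'(y) (S - y)^j dy$ and $I_0$ is the modified Bessel function.

Hence $\Psi$ extends to an entire function of exponential type that is bounded on the imaginary axis.
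On the real axis, $|\Psi(w)| \leq C e^{\mu' \sqrt{S} |w|}$.
By the Phragm\'en--Lindel\"of principle in each quadrant, this bound holds for all complex $w$.
The Cauchy estimates then give
\[
\limsup_{j \to \infty} |c_j|^{1/j} \leq S_1 := (\mu' / m)^2 S .
\]
Therefore, the Cauchy transform $\sum_j c_j \xi^{-j-1}$ of $h'(S - \cdot)$ is holomorphic for $|\xi| > S_1$, so it has no jump across $(S_1, S)$.
It follows that $h = 0$ on $[0, S - S_1]$.

Solving $\partial_v \psi = \frac{m^2}{4} J \psi$ forward and backward in $v$, we get $\psi = 0$ wherever $s \leq S - S_1$ and $t > 0$.
Letting $S \to \infty$ gives $\psi = 0$.
Thus $\phi = 0$ for $t > 0$, and hence everywhere.

\emph{Step 3: Sharpness.}
Let $0 \not\equiv \chi \in C_c^\infty(0, 1)$, and set
\[
\phi := \int_0^\infty \chi(x_1 - t - y) \, I_0 \big( m \sqrt{y (x_1 + t)} \big) \, dy .
\]
This is a non-zero smooth solution supported in $\{ x_1 > t \}$, so it vanishes on $\mc{C}$.
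It satisfies \eqref{eq.growth} with $\mu = m$ and $N = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sinh}]
Fix $2 < \kappa' < \kappa$, and choose $\beta > 2$ so large that
\[
q := \frac{(\beta - 1) \kappa'^2}{4 \beta} > 1 .
\]
Let $\ell := s_0 - s$.
With all integrals taken over $s \in [0, s_0]$, define the following functions of $v$:
\begin{align*}
E &:= \int \ell^\beta \phi_s^2 , & P &:= \int \ell^{\beta-1} U(\phi) , \\
K &:= \int \ell^{\beta-2} \phi_v^2 , & G &:= \int \ell^{\beta-1} \phi f(\phi) .
\end{align*}
No boundary terms arise when we integrate by parts, since $\phi = \phi_v = 0$ at $s = 0$ and $\ell = 0$ at $s = s_0$.
Using the equation, we find
\[
\frac{dE}{dv} = 2 \beta P , \qquad \frac{dP}{dv} = \frac{\beta - 1}{2} K , \qquad G = - \int \ell^{\beta-2} [ \ell \phi_s - (\beta - 1) \phi ] \, \phi_v .
\]
In addition, $2 \int \ell^{\beta-1} \phi \phi_s = (\beta - 1) \int \ell^{\beta-2} \phi^2$, which yields the identity
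\[
\int \ell^{\beta-2} [ \ell \phi_s - (\beta - 1) \phi ]^2 = E .
\]
Hence $G^2 \leq E K$, by the Cauchy--Schwarz inequality.

Suppose $\phi(\cdot, v_1) \not\equiv 0$ for some $v_1$.
Then $E$ and $P$ are positive and non-decreasing for $v \geq v_1$, and $E \to \infty$.
The relations above give
\begin{equation} \label{eq.concave}
\frac{d}{dv} \log P \geq \frac{\beta - 1}{4 \beta} \left( \frac{G}{P} \right)^2 \frac{d}{dv} \log E .
\end{equation}
Since $G \geq \kappa_0 P$, it follows that $P \to \infty$.

We also have $G \geq \kappa P - C$, for some $C$ independent of $v$, so $G \geq \kappa' P$ for large $v$.
Then \eqref{eq.concave} implies $dE/dv = 2 \beta P \geq c E^q$ for large $v$, with some $c > 0$.
As $q > 1$, the function $E$ blows up at a finite value of $v$.
This is a contradiction.
\end{proof}

\subsection{Optimality of the decay rate}

It remains to prove the last assertion of Theorem \ref{thm.main}.
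We use an electric field that depends on only one null coordinate.
The explicit solvability of such backgrounds is familiar from light-front field theory; see \cite{TTW}.

\begin{proposition} \label{prop.counter}
Let $\frac{1}{2} < q < 1$ and $a(v) := v^q$.
There is a smooth $\psi \not\equiv 0$ on $\R \times [1, \infty)$ such that
\begin{equation} \label{eq.model}
(\partial_s + i a) \partial_v \psi + \tfrac{i}{2} a' \psi = \psi , \qquad \psi|_{s \leq 0} = 0 , \qquad |\psi| \leq C e^s v^{-q/2} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\beta := q^{-1} - 1 \in (0, 1)$, and fix $\beta < \beta' < 1$.
For $\eta \geq 1$, define
\[
\psi(s, v) := \int_{\operatorname{Im} \xi = -\eta} \frac{ e^{i \xi s - (i \xi)^{\beta'}} }{ \sqrt{\xi + a(v)} } \exp \left( -i \int_1^v \frac{dy}{\xi + a(y)} \right) d\xi ,
\]
using principal branches.
The integrand is holomorphic for $\operatorname{Im} \xi < 0$, and differentiation shows that it solves the equation in \eqref{eq.model}.

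Write $\xi = \xi_1 - i \eta$.
Changing variables from $y$ to $a$, and using $a^\beta \leq |\xi_1|^\beta + |\xi_1 + a|^\beta$, we obtain
\[
\re \left( -i \int_1^v \frac{dy}{\xi + a(y)} \right) \leq \frac{1}{q} \int_1^\infty \frac{\eta \, a^\beta \, da}{(\xi_1 + a)^2 + \eta^2} \leq C |\xi|^\beta .
\]
On the other hand, $\re (i \xi)^{\beta'} \geq c |\xi|^{\beta'}$.
Since $|\xi|$ and $|\xi + a|$ are both at least $1$, we also have $|\xi + a|^{-1} \leq 2 |\xi| a^{-1}$.
The integrand is therefore bounded by
\[
C v^{-q/2} e^{\eta s} e^{-c |\xi|^{\beta'}} ,
\]
with constants independent of $\eta$ and $v$.

It follows that $\psi$ is smooth and does not depend on $\eta$.
Taking $\eta = 1$ gives the bound in \eqref{eq.model}, while letting $\eta \to \infty$ gives $\psi = 0$ for $s \leq 0$.
Finally, $\psi(\cdot, 1) \not\equiv 0$, by the injectivity of the Fourier transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}, optimality]
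Choose $q \leq \frac{1}{2} + \varepsilon$ in Proposition \ref{prop.counter}.
Let $\chi$ be a smooth function of $r / t$ that equals $0$ for $r \leq t/4$ and $1$ for $r \geq t/2$.
For $t \geq 1$, set
\[
M := 4 , \qquad A := \chi \, a(v) \, ds , \qquad V := - \chi W , \qquad \phi := r^{-\frac{n-1}{2}} \psi(r - t, r + t) ,
\]
with $W$ as in Remark \ref{rmk.mink}.
Note that $V = 0$ if $n = 1$ or $n = 3$.
All derivatives of $F$ and $V$ are $O(t^{q-1})$.

The identity \eqref{eq.box} holds in any gauge, once $\Lb$ is replaced by $\Lb + i A(\Lb)$.
Together with \eqref{eq.model}, it shows that $\phi$ solves \eqref{eq.KG}, and that \eqref{eq.tempered} is $O(T)$.

Moreover, $\phi \not\equiv 0$.
Otherwise, for each $s_0$, the function $\psi$ would vanish on $[0, s_0] \times \{ s_0 + 2 \}$, as well as on $\{ s = 0 \}$.
Uniqueness for the Goursat problem would then force $\psi(\cdot, 1) \equiv 0$.

Finally, extend $A$ and $V$ smoothly to $t < 1$, and solve \eqref{eq.KG} backward.
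By finite speed of propagation, the resulting solution vanishes on all of $\mc{C}$.
\end{proof}

\begin{remark}
The decay of the torsion in \eqref{eq.small} is also optimal, even for real solutions with $A = V = 0$.
On $\mc{D}$, with $\mc{S} = \R / 2 \pi \mathbb{Z}$, $v_0 = 1$, and $s_0$ large, take
\[
g = ds \, dv + ( d\omega + s \, a'(v) \, dv )^2 , \qquad \phi = \re \big( e^{i \omega + i s a(v)} \psi \big) .
\]
Then $\Box \phi = 3 \phi$, by \eqref{eq.box} and \eqref{eq.model}.
Every part of Assumption \ref{ass} holds, except that $|Z|_\gamma = q v^{q-1}$.
However, $\phi$ is non-zero, vanishes at $s = 0$, and violates \eqref{eq.lower} for every $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} S.~Alexakis, V.~Schlue, and A.~Shao, \emph{Unique continuation from infinity for linear waves}, Adv. Math. \textbf{286} (2016), 481--544.

\bibitem{AS} S.~Alexakis and A.~Shao, \emph{Global uniqueness theorems for linear and nonlinear waves}, J. Funct. Anal. \textbf{269} (2015), 3458--3499.

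\bibitem{AM} C.~Antonini and F.~Merle, \emph{Optimal bounds on positive blow-up solutions for a semilinear wave equation}, Int. Math. Res. Not. (2001), no.~21, 1141--1167.

\bibitem{Good1} R.~W. Goodman, \emph{One-sided invariant subspaces and domains of uniqueness for hyperbolic equations}, Proc. Amer. Math. Soc. \textbf{15} (1964), 653--660.

\bibitem{Good2} R.~W. Goodman, \emph{On localization and domains of uniqueness}, Trans. Amer. Math. Soc. \textbf{127} (1967), 98--106.

\bibitem{Hed} H.~Hedenmalm, \emph{Liouville phenomenon for the Klein--Gordon equation in $1+1$ dimensions}, arXiv:2603.03868 (2026).

\bibitem{Hor} L.~H\"ormander, \emph{Linear partial differential operators}, Springer, 1963.

\bibitem{IK} A.~D. Ionescu and S.~Klainerman, \emph{Uniqueness results for ill-posed characteristic problems in curved space-times}, Comm. Math. Phys. \textbf{285} (2009), 873--900.

\bibitem{Lev} H.~A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt} = -Au + \mathcal{F}(u)$}, Trans. Amer. Math. Soc. \textbf{192} (1974), 1--21.

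\bibitem{Mor} C.~S. Morawetz, \emph{A uniqueness theorem for the relativistic wave equation}, Comm. Pure Appl. Math. \textbf{16} (1963), 353--362.

\bibitem{Segal} I.~E. Segal, \emph{Direct formulation of causality requirements on the $S$ operator}, Phys. Rev. \textbf{109} (1958), 2191--2198.

\bibitem{TTW} T.~N. Tomaras, N.~C. Tsamis, and R.~P. Woodard, \emph{Back reaction in light cone QED}, Phys. Rev. D \textbf{62} (2000), 125005.

\bibitem{Ull} P.~Ullrich, \emph{Uniqueness in the characteristic Cauchy problem of the Klein--Gordon equation and tame restrictions of generalized functions}, arXiv:math-ph/0408022 (2004).

\bibitem{WY} P.~Whitman and P.~Yu, \emph{A uniqueness theorem for free waves on $\mathbb{R}^{n+1}$}, arXiv:1007.3346 (2010).

\end{thebibliography}

\end{document}
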